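# Global dynamics of gravity with nonminimal coupling to matter: the basin of the accelerating attractor and the matter era

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the future of every flat expanding universe with dust and radiation in nonminimally coupled gravity, for a class of convex couplings that contains the inverse power law $f_2\propto R^n$, $n<0$. The known late time attractor is not global. Its basin is bounded by a single curve in the $(R,H)$ plane, beyond which every solution ends in a sudden singularity. The solutions with a standard early Universe form an ordered one-parameter family. For the power law with radiation, this family exists exactly when $n<-2/3$. Under an explicit weak coupling condition, some of its members pass through radiation domination and a long matter era and then reach the attractor. Such a matter era requires a doubly exponential tuning of the initial curvature.

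## I. INTRODUCTION

Supernova observations show that the cosmic expansion is speeding up [1]. The cause may be dark energy, or a change in the gravitational action at small curvature, as in $f(R)$ theories [2]. A wider class of theories couples the curvature directly to the matter Lagrangian [3],

$$S=\int d^4x\sqrt{-g}\,\{\kappa f_1(R)+[1+\lambda f_2(R)]\mathcal L\},\qquad \kappa=\frac1{16\pi G}.\tag{1}$$

Bertolami, Frazão and Páramos [4] showed that $f_1=R$ and $f_2=(R/R_0)^n$ can give accelerated power-law expansion without a cosmological constant. Ribeiro and Páramos [5] and An, Xu, Wang and Gong [6] obtained these solutions as fixed points. In [6] the point called D3 was found to be linearly stable and accelerating for $n<-1$. It was described as a global attractor on the evidence of plotted trajectories, and the model was fitted to supernovae. More recently, Barroso Varela and Bertolami [7,8] integrated the equations numerically from general relativistic initial data and reported fits competitive with $\Lambda$CDM.

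These studies leave the global dynamics undecided. As Azevedo and Páramos stressed [9], fixed points need not be joined by an orbit, and a stable one need not attract all solutions. An et al. treated radiation and dust separately and found the matter point unstable. They left open whether a long matter era is possible, a requirement that inverse-power $f(R)$ models fail [10]. For minimal coupling, Song, Hu and Sawicki [11,12] argued from linear perturbations that $f_{RR}<0$ drives the Universe to low curvature or to a singularity. A global analysis exists for $R+\alpha R^2$ gravity [13], but we know of none for the present model.

In this work we give a nonlinear and global treatment, with dust and radiation present together and with a general convex coupling. We find the exact basin of D3, classify all solutions with a standard early Universe, and answer the question about the matter era. The main observation is that the Friedmann equations preserve an ordering of solutions and become a Lotka–Volterra system at late times.

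Section II sets up the model. Section III classifies the possible futures. Section IV constructs the radiation and matter eras, and Sec. V bounds the initial data that lead to them. Section VI concludes.

## II. THE MODEL

We take $f_1=R$ and $\mathcal L=-\rho$, the case compared with data in [6–8], and write $h=1+\lambda f_2$. In a flat Friedmann–Robertson–Walker universe each fluid then obeys the usual continuity equation [5,6]. We set

$$\rho=\rho_m+\rho_r,\qquad \rho_m\propto a^{-3},\qquad \theta\equiv\frac{\rho_m}{\rho}=\frac{a}{a+a_{eq}},$$

with $\rho_m>0$. Pure dust corresponds to $a_{eq}=0$. The modified Friedmann equation is

$$6FH^2+6H\dot F=(h-Rh_R)\rho,\qquad F=\kappa-h_R\rho,\tag{2}$$

where a subscript $R$ denotes a derivative. The remaining field equation follows by differentiation [5]. We consider $H>0$ and $R>0$.

Throughout, $h$ is smooth on $R>0$ and satisfies

$$h_R<0<h_{RR},\qquad h(\infty)=1,\qquad s\equiv-\frac{Rh_{RR}}{h_R}\to\begin{cases}m+1,&R\to0,\\ \mu+1,&R\to\infty,\end{cases}\tag{3}$$

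with $m,\mu>0$. We write $s_+=\sup s$, so that $1<s_+<\infty$. The power law with $\lambda>0$ and $n<0$ has $m=\mu=-n$. Finite positive sums of inverse powers, proposed in [7], also satisfy (3). We omit the range $n>1$ of [6], because there $F$ and $h$ have opposite signs at D3.

Define

$$B=-h_R,\qquad A=h+RB,\qquad P=RB/A.\tag{4}$$

Then $d\ln B=-s\,d\ln R$ and $dA=R\,dB$. As $R$ increases, $B$ falls from $\infty$ to $0$ and $A$ falls from $\infty$ to $1$. We have $0<RB<A-1$ and $0<P<1$. By l'Hôpital's rule, $P\to P_0\equiv m/(m+1)$ as $R\to0$, and $A-1=O(RB)$ as $R\to\infty$.

Let $\bar R=\rho_m/2\kappa$ be the curvature predicted by general relativity. We use the variables

$$W=\frac{6\kappa H^2}{\rho},\qquad r=\frac R{\bar R},\qquad \psi=\frac F\kappa-1=\frac{B\rho}\kappa=\frac{2RB}{\theta r}.\tag{5}$$

At fixed $a$, the map $r\mapsto\psi$ is a decreasing bijection of $(0,\infty)$. A prime denotes $d/dN$, with $N=\ln a$. The identity $R=6(\dot H+2H^2)$ and Eq. (2) become

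$$W'=\theta(r-W),\tag{6}$$

$$\psi'+\psi=\frac{d(a\psi)}{da}=\frac AW-1.\tag{7}$$

The deceleration parameter is $q=1-u$, where $u=R/6H^2$. Note that $W'/W=2u-\theta$.

## III. DYNAMICAL SYSTEM

*Solutions with a finite lifetime.* Suppose that a solution cannot be continued beyond a finite $N_+$. By (6), $e^NW$ increases, so $W$ has a limit in $(0,\infty]$. Since $P$ is bounded below at small $R$, we have $A\le C(1+\psi)$ on bounded intervals of $N$. By (7), $\psi$ and $\psi'$ are then bounded, and $\psi$ has a limit.

A positive limit would keep $r$ and $W$ bounded and allow continuation. Hence $\psi\to0$ and $R\to\infty$. If $W\to\infty$, then $\psi'\to-1$ and $R=(N_+-N)^{-1/(\mu+1)+o(1)}$. This is integrable, so (6) would bound $W$, a contradiction.

Thus $a$, $H$ and $\rho$ have finite positive limits while $\ddot a\to+\infty$. This is a sudden singularity in the sense of [14]. We call such solutions *singular*, and all others *regular*.

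*The curvature of regular solutions.* Equation (7) can be written as

$$h_{RR}R'=\frac\kappa\rho-(3-\theta)B-\frac A{6H^2}.\tag{8}$$

Differentiating at a point where $R'=0$, and then using (8) again, gives

$$\begin{aligned}h_{RR}R''&=(4-\theta)\frac\kappa\rho+\theta'B+2u(u-2)\frac AR\\&=[(4-\theta)(3-\theta)+\theta']B+(2u-\theta)\frac A{6H^2}.\end{aligned}\tag{9}$$

Here $\theta'\ge0$, so the first form is at least $3\kappa/\rho-2A/R$.

Fix $R_1>0$. At late times, every critical point with $R\ge R_1$ is therefore a strict minimum. So eventually either $R\le R_1$ or $R\ge R_1$. In the second case, $(6H^2)'=2R-24H^2$ bounds $H$ below, and $A\le A(R_1)$. Then $A/W\to0$, and (7) drives $\psi$ to zero in finite time. Hence **$R\to0$ on every regular solution**.

Now consider the region

$$\mathcal S=\{R'>0,\ W'>0\}.$$

It is forward invariant. If $R'=0$ and $W'\ge0$, the second form of (9) gives $R''>0$. If $W'=0$ and $R'\ge0$, then $W''=\theta r(3+R'/R)>0$. A solution that enters $\mathcal S$ cannot have $R\to0$, so it is singular. Conversely, a singular solution has $r\to\infty$ with $W$ bounded, so it enters $\mathcal S$. In particular, the singular initial data form an open set.

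*Late time limits.* Put

$$X=\frac1\psi,\qquad Y=\frac A{W\psi}=\frac uP,\qquad g=1+X-Y.$$

Using $A'/A=PB'/B$ and $B'/B=4-\theta-g$, we find

$$\frac{X'}X=g,\qquad \frac{Y'}Y=(1-P)(g+\theta)+2P(2-Y),\tag{10}$$

and hence

$$g'=g(g-1)+Y\,[Pg-(1-P)\theta-2P(2-Y)].\tag{11}$$

For $g\ge0$ this implies $g'\ge g(g-1)-2/P$.

On a regular solution, $P\ge P_0/2$ at late times. So $g$ is bounded above, since otherwise it would blow up in finite time. Equation (10) then bounds $Y$, and $X=g-1+Y$ is bounded too. As $P\to P_0$ and $\theta\to1$, we obtain

$$\frac{X'}X=1+X-Y,\qquad \frac{Y'}Y=(1+P_0)(2-Y)+(1-P_0)X+o(1).\tag{12}$$

The limit is a Lotka–Volterra system. Its fixed points other than the origin are listed in Table I. They are the points D3 and D2 of [6], called $\mathcal B$ and $\mathcal C$ in [5].

**Table I.** The late time fixed points.

| Point | $(X,Y)$ | $F/\kappa$ | $q$ | Accelerating for |
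|---|---|---|---|---|
| D3 | $(0,2)$ | $\to\infty$ | $\frac{1-m}{1+m}$ | $m>1$ |
| D2 | $(X_*,Y_*)=\left(1+\frac1{2m},\,2+\frac1{2m}\right)$ | $\frac{4m+1}{2m+1}$ | $\frac{1-2m}{2+2m}$ | $m>1/2$ |

We use a function of Volterra type [15], with weights of opposite sign:

$$V=(1-P_0)(X-X_*\ln X)-(Y-Y_*\ln Y).$$

With $\delta X=X-X_*$ and $\delta Y=Y-Y_*$, Eq. (12) gives

$$V'=(1-P_0)(\delta X-\delta Y)^2+2P_0\,\delta Y^2+o(1).\tag{13}$$

Outside any disc around D2, $V'$ is eventually bounded below by a positive constant.

Suppose that D2 is a limit point of the solution but not its limit. The solution then crosses a fixed annulus around D2 infinitely often. Its speed is bounded, so each late crossing raises $V$ by a fixed amount. This prevents repeated returns to a small enough disc, which is a contradiction.

Thus either the solution tends to D2, or it eventually stays away from D2 and $V\to+\infty$. In the latter case $X\to0$, because $X$ and $Y$ are bounded. Equation (12) then gives $Y\to2$. Hence **every regular solution tends to D2 or D3**.

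The basin of D3 has a simple description. If $\psi\ge1$ and $\psi'=0$, then $g=0$ and $Y\le2$, so $g'<0$ by (11). A solution with $\psi\ge1$ and $\psi'\ge0$ at one time therefore stays afterwards in

$$\mathcal T=\{\psi>1,\ \psi'>0\}.$$

It is regular and has $X<1<X_*$, so it tends to D3. Conversely, a solution tending to D3 enters $\mathcal T$. The basin is therefore open.

*Ordering of solutions.* We say that a solution, marked by a tilde, lies *above* a different one if $\tilde H\ge H$ and $\tilde R\ge R$ at the same $a$. The differences $\Delta=\tilde W-W$ and $D=\psi-\tilde\psi$ obey

$$\Delta'=-\theta\Delta+\theta(\tilde r-r),\qquad D'=-D+\frac{A-\tilde A}W+\frac{\tilde A}{W\tilde W}\,\Delta.\tag{14}$$

Both $\tilde r-r$ and $A-\tilde A$ are positive multiples of $D$. So (14) is a linear system with positive off-diagonal coefficients, that is, a cooperative system [16]. The order is preserved and immediately becomes strict. Any solution above a singular one is therefore singular, and any solution below one that tends to D3 also tends to D3.

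Two ordered solutions cannot both tend to D2. If they did, the positive quantities $\xi=\ln(\tilde W/W)$ and $\eta=\ln(\psi/\tilde\psi)$ would tend to zero. Since $1/s\to1-P_0$ and $P\to P_0$, both $\ln(\tilde u/u)$ and $\ln(\tilde Y/Y)$ equal

$$\zeta\equiv(1-P_0)\eta-\xi$$

up to $o(\xi+\eta)$. To the same accuracy, $\xi'=2P_0Y_*\zeta$ and $\eta'=X_*\eta-Y_*\zeta$. Therefore

$$\Big(\eta+\frac\xi{4P_0}\Big)'=\Big[X_*-\frac{(1-P_0)Y_*}2\Big]\eta+\frac{Y_*}2\,\xi+o(\xi+\eta).$$

Because $Y_*<2X_*$, this is eventually positive, which is a contradiction.

*The separating curve.* Fix the initial time $N_0$ and the initial values $r_0$ and $\psi_0$, and vary $W_0$.

For large $W_0$ the solution is singular. Indeed, on $[N_0,N_0+2\psi_0]$ the function $A$ is bounded while $\psi\le\psi_0$, and $W\ge W_0e^{-2\psi_0}$. Hence $\psi'\le-1/2$ until $\psi$ vanishes.

For small $W_0$ the solution enters $\mathcal T$. This is immediate if $\psi_0\ge1$. Otherwise, while $W\le1/4$ and $\psi\le1$, we have $\psi'\ge1/(2W)\ge2$. This stage lasts less than half an e-fold, and $R$ decreases during it. So $d\ln W/d\psi\le2r\le2e^{3/2}r_0$. For small $W_0$, the value $\psi=1$ is thus reached before $W=1/4$.

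The two open sets cannot cover the half-line $W_0>0$, so some $W_0$ leads to D2. The ordering makes this value unique and strictly decreasing in $r_0$, and openness makes it continuous. We have proved the following.

**Theorem 1.** *For every coupling (3) and every initial epoch, there is a continuous, strictly decreasing function $H_c(R)>0$ such that the solution with initial data $(H,R)$*

- *tends to D3 if $H<H_c(R)$;*
- *tends to D2 if $H=H_c(R)$;*
- *ends in a sudden singularity if $H>H_c(R)$.*

*A solution tends to D3 if and only if $F\ge2\kappa$ and $\dot F\ge0$ at some time.*

## IV. RADIATION AND MATTER ERAS

We call a solution *standard* if $W\to1$ and $r\to1$ as $a\to0$, so that it begins as in general relativity. Let $\Psi_k(a)$ be the value of $\psi$ at $r=k$. Then $r<k$ is equivalent to $\psi>\Psi_k$, and $\Psi_k'/\Psi_k=3s(k\bar R)-4+\theta$.

With $\sigma=\mu+1$, define

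$$\Gamma=\sqrt{\frac\theta{\sigma\Psi_1}},\qquad \nu=\begin{cases}3\mu/2,&a_{eq}=0,\\3\mu/2-1,&a_{eq}>0.\end{cases}\tag{15}$$

As $a\to0$,

$$\Gamma'/\Gamma=1-\theta-\tfrac32\,[s(\bar R)-1]\to-\nu.$$

For the power law with radiation, a standard solution requires $\nu>0$. To see this, suppose that one exists with $m\le2/3$. Then $\psi\sim Ca^{3m-1}$, so $a=O(\psi)$. Equation (6) gives $W-1=o(a)$, and $A-1=O(\theta\psi)$. Equation (7) now gives $\psi'/\psi\to-1$, contradicting $\psi\sim Ca^{3m-1}$.

From here on we assume $\nu>0$. Then $\Gamma\to\infty$ in the past, and $\psi\to0$ on standard solutions.

*The family of standard solutions.* Introduce the time $\tau=\int\Gamma\,dN\sim-\Gamma/\nu$ and the variables

$$\chi=\frac\psi{\Psi_1},\qquad z_1=\frac{\Gamma(W-1)}\theta,\qquad z_2=\frac{1-\chi}\sigma.$$

Equations (6) and (7) become

$$\begin{aligned}\frac{dz_1}{d\tau}&=r-1+\frac{z_1}\Gamma\Big(\frac{\Gamma'}\Gamma-1\Big),\\ \frac{dz_2}{d\tau}&=\frac{z_1}W+\frac1{\sigma\Gamma}\Big[\Big(1+\frac{\Psi_1'}{\Psi_1}\Big)\chi-\frac{A-1}{W\Psi_1}\Big].\end{aligned}\tag{16}$$

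We have

$$\frac{\partial\ln r}{\partial\ln\chi}=-\frac1s,\qquad A-1=O(r\chi\Psi_1),\qquad \frac{\partial A}{\partial\chi}=\frac{\theta r\Psi_1}2.$$

So, as $\tau\to-\infty$, the vector field (16) converges in $C^1$ on compact subsets of $\{\chi>0\}$ to

$$\frac{dz_1}{d\tau}=(1-\sigma z_2)^{-1/\sigma}-1,\qquad \frac{dz_2}{d\tau}=z_1.\tag{17}$$

The origin of (17) is a saddle with eigenvalues $\pm1$.

A solution is standard exactly when $z\to0$. Sufficiency is clear. Conversely, a standard solution has $z_2\to0$, and (16) gives

$$\frac{dz_1}{d\tau}=o(1+|z_1|),\qquad \frac{dz_2}{d\tau}=[1+o(1)]z_1+o(1).$$

If $|z_1|$ exceeded a fixed positive number at arbitrarily early times, $z_2$ would change by a fixed amount over unit intervals of $\tau$. This is impossible, so $z_1\to0$.

We construct these solutions by the Lyapunov–Perron method [17]. With $z_\pm=z_1\pm z_2$, write (16) as

$$dz_\pm/d\tau=\pm z_\pm+G_\pm(\tau,z).$$

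Choose $\epsilon>0$ small and $\tau_1$ early. In the square $\|z\|\equiv\max|z_\pm|\le\epsilon$, and for $\tau\le\tau_1$, we can then arrange that $G$ has Lipschitz constant at most $1/10$ and $\|G(\tau,0)\|\le\epsilon/10$. For $|c|\le\epsilon/2$, the equations

$$z_+=ce^{\tau-\tau_1}-\int_\tau^{\tau_1}e^{\tau-\tau'}G_+\,d\tau',\qquad z_-=\int_{-\infty}^\tau e^{\tau'-\tau}G_-\,d\tau'\tag{18}$$

define a contraction on continuous functions with values in the square.

The fixed point $z^c$ depends continuously on $c$ and has $|z_-|\le\epsilon/5$. Since $G(\tau,0)\to0$, the number $L=\limsup_{\tau\to-\infty}\|z^c\|$ satisfies $L\le L/10$. So $z^c$ is standard. Conversely, every standard solution satisfies (18) when $\tau_1$ is early enough. Any two standard solutions therefore lie on a common arc $c\mapsto z^c$.

For the difference $d$ of two such solutions,

$$\frac d{d\tau}(d_+^2-d_-^2)\ge2(d_+^2+d_-^2)-\tfrac25\|d\|^2>0.$$

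Because $d\to0$ in the past, $4d_1d_2=d_+^2-d_-^2>0$. The two solutions are therefore strictly ordered.

*Both fates occur.* At the end $c=\epsilon/2$ of an arc we have $z_1,z_2\ge3\epsilon/20$. For early $\tau_1$, Eq. (16) then gives $W'>0$ and $\psi'/\psi<-4$. The second inequality implies $R'>0$. This solution lies in $\mathcal S$ and is singular.

At the other end, $z_1,z_2\le-3\epsilon/20$. Under (17) these inequalities persist, and $\chi$ grows at least linearly in $\tau$. By continuous dependence, for every $K$ there are standard solutions with $W<1$ and $\chi>K$ at arbitrarily small $a$.

To follow them further, we require the coupling to be weak until after matter–radiation equality. Specifically, for some $a_1>0$ and $0<\delta\le1/2$, we assume

$$A(\bar R/8)-1\le\frac{\delta\,\theta^2}{256\,s_+}\qquad\text{for } a\le8(a_1+a_{eq}).\tag{19}$$

For pure dust this always holds with a small enough $a_1$. By (5), it implies $\Psi_{1/8}<\delta\theta/(16s_+)$ in the same range of $a$.

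Suppose that $W\le1$ at $a=a_2$, and put $b=a_2+a_{eq}$ and $x=a-a_2$. While $r\le1/8$, Eq. (6) shows that $(W-\frac18)(a+a_{eq})$ does not increase. Hence, for $x\le6b$,

$$\frac1W-1\ge\frac{7x}{8b+x}\ge\frac x{2b}.$$

Integrating (7) gives

$$a\psi\ge a_2\psi(a_2)+\frac{x^2}{4b}.\tag{20}$$

If $r\le1/8$ persists until $x=6b$, where $a\le7b$, then $\psi\ge9/7$. A standard solution with this property crosses $\psi=1$ from below, and so tends to D3.

Now take a standard solution with $W<1$ and $\chi>2\cdot64^{s_+}$ at some $a_2\le a_1$.

- For $a\le2a_2$, the first term of (20) gives $\psi>64^{s_+}\Psi_1(a_2)\ge\Psi_{1/8}$.
- For $a\ge2a_2$, the second term gives $\psi\ge a/(16b)\ge\theta/16>\Psi_{1/8}$.

Thus $r<1/8$ does persist, and the solution tends to D3.

Join this solution to a singular one by an arc. The two fates are open conditions, so the arc contains a solution tending to D2. By the ordering it is the only standard solution that does so. We call it the *threshold solution*.

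*Duration of the matter era.* We show that the threshold solution has $|W-1|\le\delta$ for all $a\le a_1$.

If $W$ exceeded $1+\delta$, there would be a point with $r>W>1+\delta$. There (19) gives $A-1\le\delta/256$ and $\psi<\delta/16$, so $\psi'\le-\delta/2<-4\psi$. The point would lie in $\mathcal S$, which is impossible.

Suppose instead that $W$ first reaches $1-\delta$ at $a_3\le a_1$. There $r\le1-\delta$. While $W\le1-\delta$, and within the range of (19),

$$\frac{d(a\psi)}{da}\ge\delta>3s_+\Psi_{1/8}\ge\frac{d(a\Psi_{1-\delta})}{da}.$$

So $r$ stays below $1-\delta$, and by (6) so does $W$. It follows that $\psi\ge\delta(1-a_3/a)$.

From $a_2=8a_3/7$ onward we have $\psi\ge\delta/8>\Psi_{1/8}$, and hence $r<1/8$. This holds up to $a=7(a_2+a_{eq})$, which is within the range of (19). By (20) the solution tends to D3, again a contradiction.

Finally, choose an arc so early that all its members have $|W-1|\le\delta$ before $\tau_1$. By continuous dependence, those close to the threshold have $|W-1|\le2\delta$ up to $a_1$. We collect these results.

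**Theorem 2.** *Let $h$ satisfy (3), with $\nu>0$.*

1. *The standard solutions form a totally ordered one-parameter family.*
2. *If (19) holds, exactly one member tends to D2. All members above it are singular, all below it tend to D3, and both kinds occur.*
3. *Under the same condition, the threshold solution has $|6\kappa H^2/\rho-1|\le\delta$ for all $a\le a_1$. An interval of solutions tending to D3 obeys the same bound with $2\delta$.*

*For the power law with radiation, standard solutions exist if and only if $n<-2/3$.*

For the power law with $m>2/3$, condition (19) reads

$$(m+1)^2\lambda\,(8R_0/\bar R)^m\le\delta\theta^2/256,$$

and it need only be checked at the largest $a$. It allows $a_1$ to stay fixed as $a_{eq}\to0$. The length $\ln(a_1/a_{eq})$ of the matter era can therefore be arbitrarily large.

As an illustration, take the values $n=-10$ and $\lambda=0.057$ from [6]. We set $1+z_{eq}=3400$ and $\bar R=0.1R_0(1+z)^3$, which corresponds to $\Omega_m=0.3$ and $q_0=-1/2$. The inequality holds with $\delta=0.01$ down to $1+z=7$. So there are solutions that reach the accelerating attractor and whose $H^2$ is within 2% of the radiation–dust value at all $z\ge60$.

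## V. CONSTRAINT ON THE INITIAL DATA

We first ask how different two standard solutions are at early times. Along them, the Lipschitz constant of $G$ tends to zero as $\tau\to-\infty$. Since $|d_-|<|d_+|$, it follows that $d\ln|d_+|/d\tau\to1$. The second equation of (18) then gives $d_-=o(d_+)$. Thus $d_1\sim d_2\sim d_+/2$, and

$$\ln\left|\frac{\tilde R}R-1\right|\sim\ln\left|\frac{\tilde H}H-1\right|\sim-\frac\Gamma\nu\qquad(a\to0).\tag{21}$$

Because $\Gamma=a^{-\nu+o(1)}$, the two solutions agree to all orders in $a$.

For the power law we can also give a bound at finite redshift. Here

$$\Gamma=\frac{\theta\,(\bar R/R_0)^{m/2}}{\sqrt{2m(m+1)\lambda}},\qquad \psi=\Psi_1r^{-m-1}.$$

Let $m\ge1$. Consider any two ordered solutions, for instance two with the same initial $H$. Suppose that both keep $r$ and $W$ in $[1/2,2]$ for $\ell=2/(3m)$ e-folds after $N_i$. On this interval $\Gamma\ge\Gamma_i/e$, and (14) gives

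$$(aD)'\ge\tfrac14\,a\Delta,\qquad (a\Delta)'\ge2^{-m-2}\,\Gamma^2aD.$$

By comparison with the corresponding constant-coefficient system,

$$aD\ge a_iD_i\cosh[\omega(N-N_i)],\qquad \omega=\frac{\Gamma_i}{4e\,2^{m/2}}.$$

At the end of the interval, $aD\le2^{m+1}a\Psi_1\le2^{m+1}e^3(a\Psi_1)_i$. At its start, $D_i\ge(m+1)2^{-m-2}\Psi_1(a_i)(\tilde r_i-r_i)$. Combining these estimates yields

$$\frac{|\tilde R_i-R_i|}{\bar R_i}\le200\cdot4^m\exp\left(-\frac{\Gamma_i}{17\,m\,2^{m/2}}\right).\tag{22}$$

**Theorem 3.** *Any two distinct standard solutions obey (21). For the power law with $n\le-1$, two ordered solutions that keep $H^2$ and $R$ within a factor of two of their general relativistic values for $2/(3m)$ e-folds obey (22).*

Equation (21) shows that the exponent in (22) is optimal up to a factor depending only on $m$. Since $\Gamma\propto e^{-3mN/2}$ in the matter era, the tolerance is doubly exponentially small in the number of e-folds before the coupling becomes important. For the parameters used above, the right side of (22) is below $\exp(-10^{35})$ at $1+z=1000$. It is still below $\exp(-5\times10^5)$ at $1+z=10$.

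The rate has a familiar origin. On a standard solution, $(\Gamma H)^2\sim\kappa/(3\rho h_{RR})$ at early times. This is the squared growth rate of the Dolgov–Kawasaki instability [18], whose extension to nonminimal coupling is given in [19]. The instability is present because $\partial F/\partial R=-\rho h_{RR}<0$. For $\mathcal L=-\rho$ and $\lambda>0$, choosing $n<0$ does not remove it, contrary to the remark in [6]. Related restrictions for scalar field matter were obtained in [20].

There is also a consequence for observational tests. In [7,8], the early-time densities and the coupling are taken to determine $H_0$. By Theorem 2, a continuum of standard solutions shares these inputs, and its members have different $H$ at every epoch. By (21), no expansion in powers of $a$ distinguishes them. A fit that assumes only a standard early Universe must therefore include the position in this family as a further parameter.

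## VI. CONCLUSIONS

We have extended the local stability analysis of the late time attractor to a classification of the futures of all flat expanding solutions, for a whole class of couplings and with both dust and radiation. The attractor D3 captures exactly the data below one curve. Data on the curve tend to D2, and data above it reach a sudden singularity.

We have also settled, for the background expansion, the question raised in [6] about the matter era. For the inverse power law with $n<-1$, and a coupling that is weak in the sense of (19), a single solution can pass through radiation domination, a long matter era and accelerated expansion. Such solutions require the tuning (22), and agreement with general relativity at early times does not select one of them.

Our results concern homogeneous solutions with $\mathcal L=-\rho$, and we have made no fit to data. They do not show that structure can form. The instability behind (22) is a serious obstacle to that, since inhomogeneities would have to avoid exciting the same growing mode.
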